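# Totality defects, a quadratic separation of quantum queries from subcube partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the Boolean cube is partitioned into subcubes that each fix at most $u$ variables, a function constant on these subcubes can be computed with $u^2$ queries. We show that the exponent 2 is optimal even for quantum algorithms, where the best known lower bound was $3/2$. First, we recall the query models involved, including those without causal order. Then we read a partition as a pair of polynomials that is total in Tasson's algebraic sense. Total pairs with nonnegative coefficients turn out to describe exactly the classical processes without causal order. Next, we study partitions of partial inputs, and we show that their degree in the *defects* governs composition. Finally, we build the separating functions. They show that, on total Boolean functions, errorless classical processes without causal order can beat bounded-error quantum circuits by a power $2-\varepsilon$, which is optimal. Deterministic processes can beat them by a power $3/2-\varepsilon$.

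## Introduction

In the 70's, Berry [9] observed that a function can have a canonical reason for each of its outputs and yet have no first argument to read. The pattern of his example, known as the Gustave function, is the partition of $\{0,1\}^3$ into
$$10{*},\qquad {*}10,\qquad 0{*}1,\qquad 000,\qquad 111.$$
No variable is fixed in all five subcubes, so they are not the leaves of a decision tree.

Query complexity measures this phenomenon. Let $\mathrm{UC}(f)$ be the least width of a subcube partition that determines $f$. The quantum and deterministic query complexities satisfy
$$Q(f)\le D(f)\le \mathrm{UC}(f)^2 .$$
For $D$, separations of exponent $1.26$ and $1.5$ were found by Savický [21] and by Göös, Pitassi and Watson [13]. Ambainis, Kokainis and Kothari [5] then reached $2-o(1)$, for deterministic and for randomised algorithms. For quantum algorithms they reached $3/2-o(1)$. They obtained a quadratic quantum gap only for the one-sided measure, where $f^{-1}(0)$ need not be partitioned. To our knowledge, the quantum exponent has remained open between $3/2$ and $2$.

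The same pattern occurs in computation *without causal order* [6, 12, 20]. There, the calls to an oracle need not be ordered in time. One only requires that probabilities be well defined, whatever operations are substituted for the calls. Abbott, Mhalla and Pocreau [3, 4] introduced the corresponding query complexities. They separated $D$ from its analogue $D^{\mathrm{Gen}}$ with exponent $\log_3 4\approx1.26$, and asked whether this is tight. For quantum algorithms they saved one query on a six-bit function, and left asymptotic separations open. The recent lower bounds for simulating the quantum switch [11, 19] rely on noisy channels, so they do not apply to the oracle of a Boolean function.

We relate the two problems through Tasson's algebraic totality [22]. A boolean is a vector $(X_0,X_1)$, and it is total when it lies on the affine line $X_0+X_1=1$. A first order program is a pair of polynomials $(P_0,P_1)$, and it is total when it sends total booleans to a total boolean. Tasson proves that every total pair is definable with barycentric sums. Her key step is the division
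$$1-P_0-P_1=\sum_i R_i\,B_i,\qquad B_i=1-X_{i,0}-X_{i,1}.$$
We call $B_i$ the *defect* of the $i$-th argument.

We use total pairs with nonnegative coefficients. Totality is preserved by barycentres, so a total pair can be polarised. This turns any partition into a process without causal order, with no extra query. Our partitions of partial inputs give an identity that resembles her division: they expand $1-P_0-P_1$ positively in the variables and the defects. When the pair is composed with itself, the growth of the width depends only on the degree of $P_0,P_1$ and on the degree of this expansion *in the defects*.

Our functions use ingredients from earlier work. Cheat sheets and the nesting of two $k$-sum problems are due to Aaronson, Ben-David and Kothari [1]. The alternation of cheat sheets with composition, and the device of stopping a scan at its first expensive answer, come from [5]. In [5] the expensive answer is one of the two truth values, and Grover's algorithm finds it quickly. Here it is a third value $\bot$, which never occurs on the hard inputs. This removes the quantum speed-up.

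**Outline.** Section 1 recalls the query models and the published lower bounds that we use. Section 2 relates total pairs to processes and introduces the defect degree. Section 3 states and proves the separations (Theorem 16).

## 1 Query models

### 1.1 Partitions and quantum queries

**Notations:** $[N]=\{1,\dots,N\}$, and logarithms are in base 2. A *partial* Boolean function is defined on a subset of $\{0,1\}^N$, and a *total* one on all of it. $Q$ denotes quantum query complexity with error $1/3$. The composite $g\circ h$ applies $g$ to the values of $h$ on disjoint blocks, wherever this is defined. We write $g^k$ for the $k$-fold composite of $g$, and $f^{\oplus r}$ for the parity of $r$ copies of $f$ on disjoint blocks.

**Definition 1.** A **cube** is an assignment of values to some of the variables. We identify it with the set of strings that extend it. Its **size** is the number of variables it fixes.

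Let $f$ be total. An **$a$-certificate** is a cube on which $f=a$. The number $C_a(f)$ is the least $s$ such that $a$-certificates of size at most $s$ cover $f^{-1}(a)$, and $C(f)=\max_a C_a(f)$.

A **partition for $f$** is a partition of $\{0,1\}^N$ into certificates. Its **width** is the largest size of its cubes, and $\mathrm{UC}(f)$ is the least width of a partition for $f$.

The following inequalities are standard [10]:
$$Q(f)\le D(f)\le C(f)^2\le \mathrm{UC}(f)^2. \tag{1}$$

*Example 2 (Gustave).* The five cubes of the introduction form a partition for the function "not all equal".

We need three results on quantum queries. The first concerns the general adversary bound.

**Theorem 3 (Composition)** [14, 16, 17]. *There are a constant $0<\kappa\le1$ and a quantity $\mathrm{Adv}$ such that, for all partial Boolean functions $g$ and $h$,*
$$\kappa\,Q(g)\le \mathrm{Adv}(g)\le Q(g)/\kappa,\qquad \mathrm{Adv}(g\circ h)\ge \mathrm{Adv}(g)\,\mathrm{Adv}(h).$$

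**Theorem 4 (Direct product)** [18]. *There are constants $\alpha,\gamma>0$ with the following property. Let $h$ be a partial Boolean function and $L\ge1$. Suppose that a quantum algorithm outputs $(h(y^1),\dots,h(y^L))$ with probability at least $2^{-\alpha L}$, for all $y^1,\dots,y^L$ in the domain of $h$. Then it makes at least $\gamma L\,Q(h)$ queries.*

**Theorem 5 ($k$-sum)** [7]. *Fix $k\ge2$. Given $p$ elements of a finite abelian group of order at least $p^k$, deciding whether $k$ of them, at distinct positions, sum to zero takes $\Omega(p^{k/(k+1)})$ quantum queries to the elements.*

**Corollary 6.** *For every $\eta>0$, there are arbitrarily large $n$ and total functions $\varphi$ on $n$ bits with $C_1(\varphi)\le n^\eta$ and $Q(\varphi)\ge n^{1-\eta}$.*

*Proof.* Fix $k\ge2$ with $1/(k+1)<\eta$. Take the cyclic group of order $2^\lambda$, where $\lambda=\lceil k\log p\rceil$, and write the elements in binary. Then $n=p\lambda$ and $C_1(\varphi)\le k\lambda$. A bit query is simulated by two element queries, so Theorem 5 gives the claim for large $p$. ∎

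### 1.2 Processes without causal order

A process has $T$ slots. Slot $t$ receives an index $i_t\in[N]$ and returns a bit $o_t$. Each index may depend on all the answers. Probabilities must sum to one even if the slots answer according to different strings.

**Definition 7** [4, 6]. A **classical process** is a family of numbers $W_a(i\mid o)\ge0$, indexed by $a\in\{0,1\}$, $i\in[N]^T$ and $o\in\{0,1\}^T$, such that
$$\sum_{a,i}W_a(i\mid x^1_{i_1},\dots,x^T_{i_T})=1\qquad\text{for all }x^1,\dots,x^T\in\{0,1\}^N. \tag{2}$$
On input $x$, it outputs $a$ with probability $p_a(x)=\sum_iW_a(i\mid x_{i_1},\dots,x_{i_T})$.

The process is **deterministic** if, for each $o$, one pair $(a,i)$ has weight 1 and all others have weight 0. In that case (2) is the usual unique fixed point condition.

We write $R_E^{\mathrm{Gen}}(f)$ for the least $T$ such that a classical process has $p_{f(x)}(x)=1$ for all $x$. We write $D^{\mathrm{Gen}}(f)$ when the process must also be deterministic.

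For the quantum model, let $H$ have basis $|0\rangle,\dots,|N\rangle$. The oracle $O_x$ fixes $|0\rangle$ and multiplies $|i\rangle$ by $(-1)^{x_i}$. A channel $\Lambda$ on $H$ has Choi operator $J(\Lambda)=\sum_{j,k}|j\rangle\langle k|\otimes\Lambda(|j\rangle\langle k|)$.

**Definition 8** [3, 20]. A **quantum process** is a pair of positive semidefinite operators $\mathbf W_0,\mathbf W_1$ on $(H\otimes H)^{\otimes T}$ such that, for all channels $\Lambda_1,\dots,\Lambda_T$, the two numbers
$$\mathrm{Tr}\big[\mathbf W_a\,(J(\Lambda_1)\otimes\dots\otimes J(\Lambda_T))\big],\qquad a\in\{0,1\},$$
sum to 1. They are the output probabilities on $x$ when every $\Lambda_t$ is conjugation by $O_x$.

The least number of slots needed to compute $f$ is $Q_E^{\mathrm{Gen}}(f)$ without error, and $Q^{\mathrm{Gen}}(f)$ with error $1/3$.

## 2 Totality and defects

**Notations:** We use real variables $X_{i,0},X_{i,1}$ for $i\in[N]$. The affine space of tuples of total booleans is
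$$\mathbb A=\{X\mid X_{i,0}+X_{i,1}=1\text{ for all }i\}.$$
A string $x$ is identified with the point of $\mathbb A$ where $X_{i,x_i}=1$ for all $i$. These points span $\mathbb A$ affinely. A cube $K$ has the monomial $X^K=\prod_{i\in\operatorname{dom}K}X_{i,K(i)}$, which is its indicator function on strings.

### 2.1 Total pairs and processes

**Definition 9** [22]. A pair of polynomials $(P_0,P_1)$ is **total** if $P_0+P_1=1$ on $\mathbb A$.

The next proposition is a positive counterpart of Tasson's completeness theorem. The weighted families of cubes that it involves are the fractional partitions of Jain and Klauck [15].

**Proposition 10 (Completeness).** *Let $T\ge1$. Two functions $p_0,p_1$ on $\{0,1\}^N$ are the output probabilities of a classical process with $T$ slots if and only if $p_0+p_1=1$ and each $p_a$ is a nonnegative combination of indicators of cubes of size at most $T$.*

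*Proof.* For fixed $i$ and $o$, the conditions $x_{i_t}=o_t$ define either the empty set or a cube of size at most $T$. Together with (2), this gives the direct implication.

Conversely, write $p_a=\sum_K w_{a,K}\mathbf 1_K$ and put $P_a=\sum_Kw_{a,K}X^K$. The polynomial $P_0+P_1$ is affine in each pair $(X_{i,0},X_{i,1})$ and equals 1 on strings. Hence $(P_0,P_1)$ is total.

Multiply each monomial $X^K$ by $(X_{1,0}+X_{1,1})^{T-|K|}$. This changes no value on $\mathbb A$, and makes $P_a$ homogeneous of degree $T$ with nonnegative coefficients. Let $W_a$ be the symmetric $T$-linear form with $W_a(X,\dots,X)=P_a(X)$. It is obtained by averaging each monomial over the orderings of its factors, so its coefficients are nonnegative.

Let $X^1,\dots,X^T\in\mathbb A$ and $\lambda_1,\dots,\lambda_T>0$. The barycentre $\sum_t\lambda_tX^t/\sum_t\lambda_t$ lies in $\mathbb A$. By totality and homogeneity,
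$$(P_0+P_1)\Big(\sum_t\lambda_tX^t\Big)=\Big(\sum_t\lambda_t\Big)^T .$$
Comparing the coefficients of $\lambda_1\cdots\lambda_T$ and dividing by $T!$ gives
$$(W_0+W_1)(X^1,\dots,X^T)=1. \tag{3}$$
Define $W_a(i\mid o)$ as the coefficient of $X^1_{i_1,o_1}\cdots X^T_{i_T,o_T}$ in $W_a$. On strings, (3) is condition (2). The output probabilities are $P_a(x)=p_a(x)$. ∎

**Corollary 11.** *For every nonconstant total function $f$,*
$$Q^{\mathrm{Gen}}(f)\le Q_E^{\mathrm{Gen}}(f)\le R_E^{\mathrm{Gen}}(f)\le \mathrm{UC}(f),\qquad C(f)\le R_E^{\mathrm{Gen}}(f).$$

*Proof.* Proposition 10, applied to a partition for $f$, gives $R_E^{\mathrm{Gen}}(f)\le\mathrm{UC}(f)$. If a process makes no error, every cube of positive weight in $p_a$ is an $a$-certificate, and these cubes cover $f^{-1}(a)$. Hence $C(f)\le R_E^{\mathrm{Gen}}(f)$.

It remains to embed classical processes in quantum ones. Let $\rho_i$ be the projector onto $(|0\rangle+|i\rangle)/\sqrt2$, and put $E_{i,0}=\rho_i$ and $E_{i,1}=I-\rho_i$. The operators
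$$\mathbf W_a=\sum_{i,o}W_a(i\mid o)\bigotimes_{t=1}^T\big(\rho_{i_t}\otimes E_{i_t,o_t}\big)$$
are positive semidefinite. Since $\rho_i$ is real, a channel $\Lambda$ defines a point of $\mathbb A$ by
$$X_{i,o}=\mathrm{Tr}[(\rho_i\otimes E_{i,o})J(\Lambda)]=\mathrm{Tr}[E_{i,o}\Lambda(\rho_i)].$$
For the oracle $O_x$, this point is $x$. Condition (2) extends from strings to $\mathbb A^T$ by multilinearity. So $(\mathbf W_0,\mathbf W_1)$ is a quantum process with the same output probabilities. ∎

Polarisation does not produce deterministic processes. For these, we obtain the same cost per instance when many instances are solved together. A family of cubes is **$m$-colourable** if the variables can be coloured with $m$ colours so that no cube of the family fixes two variables of the same colour.

**Lemma 12 (Packing).** *If $f$ has an $m$-colourable partition of width $u$, then*
$$D^{\mathrm{Gen}}(f^{\oplus r})\le (r-1)u+m .$$

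*Proof.* Put $T=(r-1)u+m$. Index the variables of $f^{\oplus r}$ by $(j,i)\in[r]\times[N]$, and consider the space of tuples $(x^1,\dots,x^T)$ of inputs. Call a cube of this space *simple* if it fixes at most one variable of each $x^t$. Call slot $t$ *busy* if a variable of $x^t$ is fixed.

For $j=0,\dots,r$, we build a partition into simple cubes, each with at most $ju$ busy slots and with a bit as label. The label at $(x,\dots,x)$ will be the parity of the first $j$ values of $f$. For $j=0$, take the whole space with label 0.

Let $K$ be a cube of stage $j-1$. It has at least $m$ slots that are not busy. Choose one such slot for each colour, all distinct. For $i\in[N]$, let $\xi_i$ be the variable $x^t_{(j,i)}$, where $t$ is the slot of the colour of $i$. Split $K$ by applying the partition for $f$ to $\xi$, and add $f(\xi)$ to the label modulo 2. By colourability, each piece is simple. It has at most $u$ new busy slots.

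After stage $r$, split each cube on the first variable of every slot that is not busy. Every cube now has the form $\{x^t_{i_t}=o_t\text{ for all }t\}$. Set $W_a(i\mid o)=1$ if this cube occurs with label $a$, and $W_a(i\mid o)=0$ otherwise. Since the cubes form a partition, (2) holds.

For a given $o$, consider the tuple in which $x^t$ is constantly $o_t$. It lies in exactly those cubes whose answer vector is $o$. So there is exactly one such cube, and the process is deterministic. By construction it computes $f^{\oplus r}$. ∎

### 2.2 The defect degree

We now allow an undefined boolean $\bot$, represented by the vector $(0,0)$. Put
$$X_{i,\bot}=B_i=1-X_{i,0}-X_{i,1}.$$
Cubes and their monomials extend to the alphabet $\{0,1,\bot\}$. A cube is **proper** if it fixes no variable to $\bot$. Its free variables may still take the value $\bot$.

**Definition 13.** A **witness** on $N$ variables is a partition of $\{0,1,\bot\}^N$ into cubes, sorted into three families $\mathcal P_0,\mathcal P_1,\mathcal P_\bot$, where the cubes of $\mathcal P_0\cup\mathcal P_1$ are proper.

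- Its **degree** is the largest size of a cube of $\mathcal P_0\cup\mathcal P_1$.
- Its **defect degree** is the largest number of variables that one cube fixes to $\bot$.
- Its **function** $G:\{0,1,\bot\}^N\to\{0,1,\bot\}$ takes the value $a$ on the cubes of $\mathcal P_a$.

Put $P_a=\sum_{K\in\mathcal P_a}X^K$. The three values of a boolean form an affine basis of the plane, so the partition condition is equivalent to the polynomial identity
$$1-P_0-P_1=\sum_{K\in\mathcal P_\bot}X^K. \tag{4}$$
The defect degree is the degree of the right-hand side in the $B_i$.

*Example 14 (Conjunction).* The left-to-right conjunction has $P_1=X_{1,1}X_{2,1}$ and $P_0=X_{1,0}+X_{1,1}X_{2,0}$. Its identity is $1-P_0-P_1=B_1+X_{1,1}B_2$. More generally, a decision tree that stops at the first $\bot$ gives a witness of defect degree at most 1.

When a pair is substituted for an argument, the defect of that argument is replaced by the right-hand side of (4). Long monomials therefore enter only through the defects.

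**Proposition 15 (Iteration).** *Consider an $m$-colourable witness on $N$ variables whose degree and defect degree are at most $w\ge1$. Let $g$ be the restriction of its function $G$ to the Boolean strings on which $G\neq\bot$. For every $k\ge1$, some total Boolean function $f_k$ extends $g^k$ and has an $m^k$-colourable partition of width at most $(kN+1)w^k$.*

*Proof.* By induction on $k\ge0$, we build an $m^k$-colourable witness for the iterate $G^k$. Its degree is at most $w^k$, and all its cubes have size at most $u_k=(kN+1)w^k$. For $k=0$, take the three cubes on one variable.

At level $k$, choose a cube $K\in\mathcal P_a$ of the given witness. For each $i\in\operatorname{dom}K$, choose a cube of level $k-1$ with value $K(i)$, and place it on the $i$-th block. The product of these cubes is a cube of level $k$, with value $a$.

An input determines its level $k-1$ cube on every block. It therefore determines the values of the blocks, and hence $K$. So the products form a partition, and its function is $G^k$.

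If $a\neq\bot$, the product has at most $w$ factors, each proper and of size at most $w^{k-1}$. In every case, at most $w$ factors have value $\bot$, and at most $N$ have a Boolean value. The size is thus at most
$$w\,u_{k-1}+N\,w^{k-1}\le u_k .$$
Colour a variable by the pair formed by the colour of its block and its level $k-1$ colour. No product fixes two variables of the same colour.

Finally, for a Boolean string $x$, set $f_k(x)=1$ if $G^k(x)=1$, and $f_k(x)=0$ otherwise. This function extends $g^k$. The proper cubes of level $k$, restricted to Boolean strings, form a partition for $f_k$. ∎

## 3 The separations

**Theorem 16 (Separations).** *Let $0<\varepsilon<1$.*

1. *There are total Boolean functions $f$, with $Q(f)$ arbitrarily large, such that*
$$Q(f)\ \ge\ \mathrm{UC}(f)^{2-\varepsilon}\ \ge\ R_E^{\mathrm{Gen}}(f)^{2-\varepsilon}\ \ge\ Q_E^{\mathrm{Gen}}(f)^{2-\varepsilon}.$$
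*The exponent 2 is optimal for $\mathrm{UC}$ and for $R_E^{\mathrm{Gen}}$.*

2. *There are total Boolean functions $F$, with $Q(F)$ arbitrarily large, such that*
$$D(F)\ \ge\ Q(F)\ \ge\ D^{\mathrm{Gen}}(F)^{3/2-\varepsilon}.$$

By Proposition 15, we need one witness whose degree and defect degree are about $n$, and whose Boolean part requires about $n^2$ quantum queries. Its number of variables does not affect the exponents.

We first fix some notation. Let $\varphi$ be a nonconstant total function on $n\ge2$ bits, and let $s=C_1(\varphi)$. A *short certificate* is a 1-certificate of $\varphi$ of size at most $s$.

We define a partial function $h$ on $2n^2$ bits, a promise version of the nested function of [1]. Its input $y$ consists of $n$-bit blocks $y^{i,a}$, for $i\in[n]$ and $a\in\{0,1\}$. The promise is that some $z\in\{0,1\}^n$ satisfies
$$\varphi(y^{i,z_i})=0\quad\text{and}\quad\varphi(y^{i,1-z_i})=1\qquad\text{for all }i.$$
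This $z$ is unique, and we set $h(y)=\varphi(z)$. Thus $h=\varphi\circ\delta\circ\varphi$, where $\delta(0,1)=0$ and $\delta(1,0)=1$. Since $Q(\delta)\ge1$, Theorem 3 gives
$$Q(h)\ge\kappa^4\,Q(\varphi)^2. \tag{5}$$

**Lemma 17 (Elimination).** *There are two families $\mathcal C_0,\mathcal C_1$ of proper cubes of size at most $ns$, and a decision tree on $\{0,1,\bot\}^{2n^2}$ with Boolean outputs, such that:*

- *(a) every $y$ in the domain of $h$ lies in a cube of $\mathcal C_{h(y)}$;*
- *(b) the tree outputs $a$ on every $y\in\{0,1,\bot\}^{2n^2}$ that lies in a cube of $\mathcal C_a$;*
- *(c) every branch of the tree reads at most $2n$ values $\bot$.*

*Proof.* A cube of $\mathcal C_0$ is given by a string $z$ with $\varphi(z)=0$ and, for every $i$, a short certificate on the block $(i,1-z_i)$.

A cube of $\mathcal C_1$ is given by a short certificate $\zeta$ and, for every $i\in\operatorname{dom}\zeta$, a complete Boolean assignment of the block $(i,\zeta_i)$ on which $\varphi=0$.

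Both kinds of cube have size at most $ns$, and (a) follows from the definition of $h$.

No string lies in cubes of both families. Indeed, $z$ does not extend $\zeta$, because $\varphi(z)=0$. So $\zeta_i=1-z_i$ for some $i$. The block $(i,\zeta_i)$ would then be a Boolean string with $\varphi=0$ that extends a 1-certificate.

The tree scans each of the $2n$ blocks from left to right, and leaves a block at its first $\bot$. This gives (c). It outputs 1 exactly when the answers it has read include all the assignments of some cube of $\mathcal C_1$.

If $y$ lies in a cube of $\mathcal C_1$, the blocks fixed by this cube contain no $\bot$. They are read entirely, and the output is 1. If $y$ lies in a cube of $\mathcal C_0$, it lies in no cube of $\mathcal C_1$, and the output is 0. This is (b). ∎

Cubes within one family may overlap. We make them disjoint with a cheat sheet [1, 5], to which we add a bit carrying the output. With $\alpha$ from Theorem 4, put
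$$L=\big\lceil\alpha^{-1}\log(576n^4)\big\rceil,\qquad M=Lns\,\big\lceil\log(4n^2+1)\big\rceil .$$
The new input consists of:

- $L$ strings $y^1,\dots,y^L$ of length $2n^2$;
- one *cell* of $M+1$ variables for each $\ell\in\{0,1\}^L$.

Each $\mathcal C_a$ is nonempty and has at most $(4n^2+1)^{ns}$ elements. So for every $\ell$ we can fix a surjection
$$\{0,1\}^M\to\mathcal C_{\ell_1}\times\dots\times\mathcal C_{\ell_L},\qquad \sigma\mapsto(K_1^{\ell,\sigma},\dots,K_L^{\ell,\sigma}).$$
For $a\in\{0,1\}$, let $K(\ell,\sigma,a)$ be the proper cube
$$\text{cell }\ell\text{ contains }(\sigma,a),\qquad\text{and}\qquad y^j\in K_j^{\ell,\sigma}\text{ for all }j\in[L].$$
Let $\mathcal P_a$ be the family of all cubes $K(\ell,\sigma,a)$.

**Lemma 18 (Witness).** *The families $\mathcal P_0,\mathcal P_1$ can be completed to a witness. It has degree at most $M+1+Lns$, it has defect degree at most $2nL+1$, and it is $(2n^2L+M+1)$-colourable.*

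*Proof.* Call the *address* of an input the string of outputs of the tree of Lemma 17 on $y^1,\dots,y^L$. By (b), every point of $K(\ell,\sigma,a)$ has address $\ell$. So cubes with different $\ell$ are disjoint. Distinct cubes with the same $\ell$ disagree on cell $\ell$, so they are disjoint too. The bound on their size is immediate.

To partition the complement of their union, consider the following decision tree.

1. Compute the address $\ell$, by running the tree of Lemma 17 on each $y^j$.
2. Read cell $\ell$. If a $\bot$ appears, stop.
3. Otherwise let $(\sigma,a)$ be the content of the cell. Read the variables of $K(\ell,\sigma,a)$ that have not yet been read, and stop if a $\bot$ appears.

Suppose the tree stops at a $\bot$ in step 2 or 3. Then the input lies in no cube of $\mathcal P_0\cup\mathcal P_1$. Otherwise the only candidate is $K(\ell,\sigma,a)$, and all its variables have been read.

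So each leaf is either contained in a cube of $\mathcal P_0\cup\mathcal P_1$ or disjoint from all of them. The leaves of the second kind partition the complement, and we take them as $\mathcal P_\bot$.

A branch reads at most $2nL$ values $\bot$ in step 1, and at most one afterwards.

Give each variable of $y^1,\dots,y^L$ its own colour. Use $M+1$ further colours for the cell variables, according to their position within the cell. Every cube of the witness involves only one cell, so this colouring is valid. ∎

Let $g$ be the Boolean part of this witness, as in Proposition 15. The next proof follows the cheat sheet lower bound of [1].

**Lemma 19 (Hardness).** $Q(g)\ge\min(1,\gamma)\,Q(h)$.

*Proof.* Take an algorithm for $g$ with $T=Q(g)\ge1$ queries, with measurements deferred to the end. Since $Q(h)\le2n^2$, we may assume $T\le2n^2$.

Let $y^1,\dots,y^L$ be in the domain of $h$, and put $\ell=(h(y^1),\dots,h(y^L))$. By Lemma 17(a), some $\sigma$ satisfies $y^j\in K_j^{\ell,\sigma}$ for all $j$. Let $x$ be the input formed by the $y^j$, with every cell filled with zeros. Let $x^{(a)}$ be obtained from $x$ by writing $(\sigma,a)$ in cell $\ell$. Then $g(x^{(a)})=a$.

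The acceptance probabilities on $x^{(0)}$ and $x^{(1)}$ differ by at least $1/3$. So the two final state vectors are at distance at least $1/3$. One of them is then at distance at least $1/6$ from the final state on $x$.

In the run on $x$, let $q_t$ be the probability that measuring the index register just before query $t$ gives a position in cell $\ell$. The inputs $x$ and $x^{(a)}$ differ only in this cell. The hybrid argument [8] and the Cauchy–Schwarz inequality give
$$\frac16\le2\sum_{t=1}^T\sqrt{q_t},\qquad\text{hence}\qquad\frac1T\sum_{t=1}^Tq_t\ge\frac1{144\,T^2}\ge\frac1{576\,n^4}\ge2^{-\alpha L}.$$

Now consider the following algorithm on $y^1,\dots,y^L$. It picks $t\in[T]$ uniformly and simulates the run on $x$ until just before query $t$. It then measures the index register. If the position found lies in a cell, it outputs the name of that cell.

This algorithm makes at most $T$ queries. For all $y^1,\dots,y^L$ in the domain of $h$, it outputs $\ell$ with probability at least $2^{-\alpha L}$. Theorem 4 gives $T\ge\gamma L\,Q(h)$. ∎

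*Proof (Theorem 16).* Let $0<\eta<1/10$, and take $\varphi$ from Corollary 6. Then $L=O(\log n)$ and $M=O(n^{1+\eta}\log^2n)$. By Lemmas 18 and 19, inequality (5) and Theorem 3, we can fix $n$ so large that:

- the degree and the defect degree of the witness are at most $n^{1+2\eta}$;
- the witness is $m$-colourable for some $m\le n^{2+\eta}$;
- $\mathrm{Adv}(g)\ge n^{2-3\eta}$.

The number $N$ of variables of the witness is now a constant.

Let $f_k$ be given by Proposition 15. For large $k$, it has an $m^k$-colourable partition of width at most
$$(kN+1)\,n^{(1+2\eta)k}\le n^{(1+3\eta)k}.$$
Since $f_k$ extends $g^k$, Theorem 3 gives, for large $k$,
$$Q(f_k)\ge Q(g^k)\ge\kappa\,\mathrm{Adv}(g)^k\ge n^{(2-4\eta)k}.$$
Hence $Q(f_k)\ge\mathrm{UC}(f_k)^{(2-4\eta)/(1+3\eta)}$. For small $\eta$, this is the first inequality of part 1. The other two follow from Corollary 11. By (1) and Corollary 11, every nonconstant total $f$ satisfies
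$$Q(f)\le C(f)^2\le R_E^{\mathrm{Gen}}(f)^2\le\mathrm{UC}(f)^2,$$
which proves optimality.

For part 2, let $r=n^k$ and $F_k=f_k^{\oplus r}$. For large $k$, Lemma 12 gives
$$D^{\mathrm{Gen}}(F_k)\le n^k\,n^{(1+3\eta)k}+n^{(2+\eta)k}\le n^{(2+4\eta)k}.$$
The parity of $r$ bits requires at least $r/2$ quantum queries [10]. By Theorem 3, for large $k$,
$$Q(F_k)\ge\kappa^3\,\frac r2\,Q(f_k)\ge n^{(3-5\eta)k}.$$
The ratio $(3-5\eta)/(2+4\eta)$ tends to $3/2$ as $\eta\to0$. ∎

## Conclusion

We have obtained three results.

First, extending partitions to partial inputs isolates the defect degree, which controls the width of iterated partitions. This determines the exponent between quantum query complexity and subcube partition complexity: it is 2.

Second, the stability of totality under barycentres identifies classical processes with fractional partitions. On total functions, the exponent between quantum circuits and errorless classical processes is therefore also exactly 2. In particular, dropping causal order gives a polynomial advantage in quantum query complexity for total functions, both exactly and with bounded error.

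Finally, partitions can be packed into deterministic processes. This shows that the exponent $\log_34$ of [4] is not the best possible.

Two exponents are not determined here. The one between $D$ and $D^{\mathrm{Gen}}$ lies in $[3/2,2]$. The one between $Q$ and $Q^{\mathrm{Gen}}$ on total functions lies in $[2,4]$, where the upper bound combines the polynomial method for processes [3] with [2].

## References

1. S. Aaronson, S. Ben-David, R. Kothari. Separations in query complexity using cheat sheets. *STOC*, 2016.
2. S. Aaronson, S. Ben-David, R. Kothari, S. Rao, A. Tal. Degree vs. approximate degree and quantum implications of Huang's sensitivity theorem. *STOC*, 2021.
3. A. A. Abbott, M. Mhalla, P. Pocreau. Quantum query complexity of Boolean functions under indefinite causal order. *Phys. Rev. Research* 6, L032020, 2024.
4. A. A. Abbott, M. Mhalla, P. Pocreau. Classical and quantum query complexity of Boolean functions under indefinite causal order. *EPTCS* 426, 2025. arXiv:2506.05187.
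5. A. Ambainis, M. Kokainis, R. Kothari. Nearly optimal separations between communication (or query) complexity and partitions. *CCC*, 2016. See also R. Kothari, arXiv:1512.01210.
6. Ä. Baumeler, S. Wolf. The space of logically consistent classical processes without causal order. *New J. Phys.* 18, 2016.
7. A. Belovs, R. Špalek. Adversary lower bound for the $k$-sum problem. *ITCS*, 2013.
8. C. H. Bennett, E. Bernstein, G. Brassard, U. Vazirani. Strengths and weaknesses of quantum computing. *SIAM J. Comput.* 26, 1997.
9. G. Berry. Stable models of typed λ-calculi. *ICALP*, 1978.
10. H. Buhrman, R. de Wolf. Complexity measures and decision tree complexity: a survey. *Theoret. Comput. Sci.* 288, 2002.
11. C. Cheng. Simulating the quantum switch and Stinespring dilation with quantum circuits is too inefficient to be possible. arXiv:2611.10615, 2026.
12. G. Chiribella, G. M. D'Ariano, P. Perinotti, B. Valiron. Quantum computations without definite causal structure. *Phys. Rev. A* 88, 022318, 2013.
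13. M. Göös, T. Pitassi, T. Watson. Deterministic communication vs. partition number. *FOCS*, 2015.
14. P. Høyer, T. Lee, R. Špalek. Negative weights make adversaries stronger. *STOC*, 2007.
15. R. Jain, H. Klauck. The partition bound for classical communication complexity and query complexity. *CCC*, 2010.
16. S. Kimmel. Quantum adversary (upper) bound. *ICALP*, 2012.
17. T. Lee, R. Mittal, B. Reichardt, R. Špalek, M. Szegedy. Quantum query complexity of state conversion. *FOCS*, 2011.
18. T. Lee, J. Roland. A strong direct product theorem for quantum query complexity. *Comput. Complexity* 22, 2013.
19. D. Li. Infinite or indefinite: the query cost of simulating the quantum switch. arXiv:2611.16229, 2026.
20. O. Oreshkov, F. Costa, Č. Brukner. Quantum correlations with no causal order. *Nat. Commun.* 3, 1092, 2012.
21. P. Savický. On determinism versus unambiguous nondeterminism for decision trees. *ECCC* TR02-009, 2002.
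22. C. Tasson. Algebraic totality, towards completeness. *TLCA*, 2009.
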